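\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Large deviations in the full range]{Large deviations of sums of approximately independent random variables in the full range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Granville and Lamzouri estimated the probability that a weighted sum of bounded random variables is large, assuming that the mixed moments of order at most $L$ lie within $O(e^{-L})$ of those of independent variables. Their theorem reaches, at best, probabilities of size $\exp(-O(L/\log L))$. Under the same hypotheses we reach $\exp(-cL)$, and we square the error term. Under one further condition, which holds in all of their examples, we obtain an asymptotic formula for the probability itself. We construct examples showing that the range is best possible, and that so, in general, are the error terms.
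\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine how far into its tail the distribution of a weighted sum is controlled by finitely many approximate moments. We work in the framework of Granville and Lamzouri \cite{GL}, who built on the work of Montgomery and Odlyzko \cite{MO}.

Fix real numbers $1\leq q_1\leq q_2\leq\cdots$ whose counting function satisfies
\begin{equation}\label{count}
\A(x):=\#\{n:q_n\leq x\}=\alpha\int_{\beta'}^x(\log(t/\beta))^{A-1}\big(1+O((\log t)^{-B})\big)\,dt
\end{equation}
for $x\geq2\beta'$, where $\alpha,\beta>0$, $A\geq0$, $B>\max\{A,1\}$ and $\beta'=(2+\beta)^2$. The primes have $A=0$, the integers $A=1$, and the zeros of $\zeta(s)$ have $A=2$. By partial summation,
\begin{equation}\label{H0}
H(x):=\sum_{q_n\leq x}\frac1{q_n}=H_0(x)+O((\log x)^{A-B}),
\end{equation}
where, for a constant $C_\A$, the function $H_0(x)$ equals $\frac\alpha A(\log(x/\beta))^A+C_\A$ if $A>0$, and $\alpha\log\log(x/\beta)+C_\A$ if $A=0$. For random variables $\X(n)$ with values in $[-1,1]$ we study\footnote{The bound $|\X(n)|\leq1$ is also assumed in \cite{GL}, where it is used in the proof of Proposition 7.1.}
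\[
H_\X=\sum_{q_n\leq Q}\frac{\X(n)}{q_n}\qquad\text{and}\qquad\Phi_Q(\X,V)=\pr(H_\X>V).
\]
We measure a large level $V$ by the number $W=W(V)$ for which $H_0(\beta e^W)=V$.

\subsection{The hypotheses}
Fix a sequence of independent random variables $\Y(n)$, which we call the \emph{model}. The following two hypotheses are those of \cite{GL}.

\medskip\noindent\textbf{AIH$(L,Q)$.} \emph{Whenever $\ell\leq L$ and $n_1,\dots,n_\ell\leq\A(Q)$,}
\[
\ex\big(\X(n_1)\cdots\X(n_\ell)\big)=\ex\big(\Y(n_1)\cdots\Y(n_\ell)\big)+O(e^{-L}).
\]

\noindent\textbf{CRVH$(\Y)$.} \emph{Uniformly in $n$,}
\begin{itemize}
\item[(C1)] $|\Y(n)|\leq1$ and $\ex\,\Y(n)=0$;
\item[(C2)] $\pr(\Y(n)>1-1/t)\gg\exp(-ce^{\sqrt t})$ for $t\geq1$;
\item[(C3)] $\Y(n)=\Y_n+O(1/\log^22n)$, where the $\Y_n$ are independent copies of $\Y$.
\end{itemize}

\medskip
Put $f(y)=\log\ex(e^{y\Y})-y\one_{y\geq1}$ and $\eta_\Y=\int_0^\infty f(y)y^{-2}dy$. This integral converges absolutely, by \eqref{omega} below.

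\subsection{Earlier work}
Write $\log_k$ for the $k$-fold logarithm. Assuming both hypotheses and $(\log Q)^{2A^2}\leq L\leq\A(Q)$, the main theorem of \cite{GL} (Theorem 1.2 there) gives
\[
\log\Phi_Q(\X,V)=-\alpha\beta e^{-\eta_\Y-1}W^{A-1}e^W\bigg(1+O\bigg(\sqrt{\frac{\log W}W+\frac1{W^{B-1}}}\bigg)\bigg)
\]
in the range
\begin{equation}\label{oldrange}
1\ll W\leq\log L-A\log_2Q-\one_{A=0}\log_3Q-O(1).
\end{equation}
This range is empty unless $L\gg H(Q)$, and $W^{A-1}e^W\ll L/\log L$ throughout it.

More is known for particular families, by arguments that use their special structure. Granville and Soundararajan treated $L(1,\chi_d)$ in \cite{GS1}, and $|\zeta(1+it)|$ up to $e^\gamma(\log_2T-20)$ in \cite{GS2}. Comparisons with relative error $o(1)$ appear in \cite{GS1,LLR,DWZ,Mi}. The closest to ours is that of Dong and Wang \cite{DW}. They show that the proportion of fundamental discriminants $|d|\leq x$ with $L(1,\chi_d)>e^\gamma W$ agrees with its model up to a relative error $O(e^W/(\log x\log_3x))$, for $W\leq\log_2x+\log_4x-12$. They keep the small Euler factors exactly, which requires only a small degree because $\chi_d(p)$ takes three values. This is not possible for a general model.

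\subsection{The full range}
Put
\[
W_L=\log L-(A-1)\log\log L,
\]
so that $W^{A-1}e^W\asymp L$ at $W=W_L$. Since we allow $e^W\asymp Q$, the truncation at $Q$ affects the main term. For small $\lambda>0$ we therefore define
\[
\kappa(\lambda)=\sup_{0<x\leq1/\lambda}\bigg\{-x\log x-x\int_{\lambda x}^\infty\frac{f(y)}{y^2}dy\bigg\}=e^{-\eta_\Y-1}+O(\lambda).
\]

\begin{thm}\label{main}
Suppose that the model satisfies CRVH$(\Y)$, and let $\Theta$ be a sufficiently large constant. If $Q$ is large, the $\X(n)$ satisfy AIH$(L,Q)$, and
\begin{equation}\label{range}
\Theta\log H(Q)\leq L\leq\A(Q),\qquad\Theta\leq W\leq W_L-\Theta,
\end{equation}
then
\[
\Phi_Q(\X,V)=\exp\bigg(-\alpha\beta\,\kappa\Big(\frac{\beta e^W}Q\Big)W^{A-1}e^W\Big(1+O\Big(\frac{\log W}W+\frac1{W^{B-1}}\Big)\Big)\bigg).
\]
\end{thm}

One may replace $\kappa$ by $e^{-\eta_\Y-1}$ when $e^W\ll Q/\log Q$, and in particular throughout \eqref{oldrange}. Thus Theorem \ref{main} contains the theorem of \cite{GL}. It squares the error term, lengthens the range by at least $\log\log L-O(1)$, and requires only $L\gg\log H(Q)$.

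To estimate the probability itself we strengthen (C2) to
\begin{equation}\label{reg}
\pr(\Y(n)>1-1/t)\gg\exp(-ct^{1/3})\qquad(t\geq1).
\end{equation}
In all the examples of \cite{GL} this probability is $\gg t^{-3/2}$. Define
\[
\Delta(s)=\frac1L\sum_{n\leq L}\min\Big(1,\frac s{q_n}\Big).
\]
In the range \eqref{range} we have $\Delta(e^W)\ll e^{(W-W_L)/2}$, and $\Delta(e^W)\asymp(W_L-W)e^{W-W_L}$ if $W\geq W_L/2$.

\begin{thm}\label{ratio}
Suppose that the model satisfies \textup{(C1)} and \eqref{reg}, that $Q$ is large, and that the $\X(n)$ satisfy AIH$(L,Q)$. In the range \eqref{range},
\[
\Phi_Q(\X,V)=\Phi_Q(\Y,V)\big(1+O(\Delta(e^W))\big).
\]
Moreover, if $K(u)=\log\ex(e^{uH_\Y})$ and $K'(s)=V$, then $s\asymp e^W$ and
\[
\Phi_Q(\X,V)=\frac{e^{K(s)-sV}}{s\sqrt{2\pi K''(s)}}\Big(1+O\big(\Delta(s)+\A(s)^{-1/2}\big)\Big).
\]
\end{thm}

In particular $\Phi_Q(\X,V)\sim\Phi_Q(\Y,V)$ as soon as $W_L-W\to\infty$. Our last result shows that these theorems are sharp. We say that the $\X(n)$ have \emph{exact moments} if AIH$(L,Q)$ holds with no error term.

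\begin{thm}\label{sharp}
Let $L\leq\A(Q)$ be large.
\begin{enumerate}
\item[(a)] For every model satisfying CRVH$(\Y)$, there are $\X(n)$ satisfying AIH$(L,Q)$ with $\Phi_Q(\X,V)=0$ for all $W\geq W_L+\Theta$.
\item[(b)] For every such model, if $L\leq\frac12\log H(Q)$, there are $\X(n)$ satisfying AIH$(L,Q)$ with $\Phi_Q(\X,V)\geq\frac12$ for all $W\leq W_L$.
\item[(c)] Let $\Y(n)=\cos\theta_n$, where the $\theta_n$ are all uniform or all Sato--Tate distributed. For every $V$ in the range \eqref{range} there are $\X(n)$ with exact moments such that
\[
|\Phi_Q(\X,V)/\Phi_Q(\Y,V)-1|\gg\Delta(e^W).
\]
\item[(d)] Let $A=0$. There is a model satisfying CRVH$(\Y)$, and a sequence of $(Q,L,V)$ in \eqref{range} with $W\to\infty$ and $W_L-W\to\infty$, for which some $\X(n)$ with exact moments satisfy
\[
\log\frac{\Phi_Q(\X,V)}{\Phi_Q(\Y,V)}\gg W^{A-1}e^W\cdot\frac{\log W}W.
\]
\end{enumerate}
\end{thm}

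By (a) and (b), the upper limit for $W$ and the lower limit for $L$ in \eqref{range} are optimal for every model, apart from the value of $\Theta$. By (c), the first error term of Theorem \ref{ratio} can be attained at every level, so the factor $W_L-W$, which is absent in \cite{DW}, is unavoidable in general. By (d), the term $(\log W)/W$ in Theorem \ref{main} cannot be reduced in general, and \eqref{reg} cannot be replaced by CRVH$(\Y)$ in Theorem \ref{ratio}. The term $W^{1-B}$ is inherited from \eqref{H0}. We do not determine the best $\Theta$, nor whether \eqref{reg} is needed when $A>0$.

In \cite{GL} the function $e^{sH_\X}$ is expanded in a single Taylor series, which needs degree about $sH(Q)$. We split the variables into blocks and reduce the total degree to $O(\A(s))$. For large $q_n$ we remove an exceptional set, as in \cite{LLR}, and use Taylor polynomials whose degrees decrease with $q_n$, much like the weighted truncation of \cite{DW}. The main new step concerns $q_n\leq s$, where we use Chebyshev expansions on intervals adapted to the model. Bounding each error by a polynomial is the sandwiching method from the theory of bounded independence; see \cite{DGJSV}.

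Section 2 contains applications. Sections 3 and 4 give estimates for the weights and the model, and Section 5 constructs the polynomials. The three theorems are proved in Sections 6, 7 and 8.

Implied constants may depend on the $q_n$, the model, and the constant in AIH. The letters $c,C$ denote positive constants, not always the same. We may assume that $L$ is an integer.

\section{Examples}

\subsection{Independent variables}
Take $\X(n)=\Y(n)$ and $L=\A(Q)$. Then $W_L=\log Q+O(1)$, so our results hold up to $W=\log Q-O(1)$. The range in \cite[Theorem 1.1]{GL} ends at $\log Q-\log\log Q-O(1)$.

\subsection{Sums over primes}
Let $\X(p)=\cos(t\log p)$ with $t\in[T,2T]$, and let $Q=(\log T)^C$ with $C\geq2$ fixed. By \cite[\S3.1]{GL}, AIH holds with $L\asymp\log T/\log_2T$. Both theorems therefore apply up to $W=\log_2T-O(1)$, in place of $\log_2T-\log_3T-\log_4T-O(1)$. The same holds for characters to a large prime modulus and for Hecke eigenvalues, by \cite[\S\S3.2, 3.4]{GL}. For quadratic characters, \cite[\S3.3]{GL} allows $L\asymp\log x\log_3x/\log_2x$, and Theorem \ref{ratio} applies up to $\log_2x+\log_4x-O(1)$. So, for these prime sums, AIH alone yields the ranges found for the $L$-values in \cite{GS2,DW}.

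\subsection{Kloosterman sums}
Let $q$ be a large prime, $q_n=n$, $Q=q$, and $\X(n)=\frac12\mathrm{Kl}_q(a-n,b)$, where $\mathrm{Kl}_q$ is the normalized Kloosterman sum and $a,b$ are uniform in $\mathbb F_q^\times$. By \cite[\S3.5]{GL}, AIH holds with the Sato--Tate model and $L=[\frac14\log q]$. Here the range \eqref{oldrange} is empty. Theorem \ref{main} gives
\[
\pr\bigg(\sum_{n\leq q}\frac{\mathrm{Kl}_q(a-n,b)}{2n}>V\bigg)=\exp\bigg(-e^{V-\gamma-\eta_\Y-1}\Big(1+O\Big(\frac{\log V}V\Big)\Big)\bigg)
\]
for $C\leq V\leq\log_2q-C$. By Theorem \ref{ratio}, this probability agrees with that of the model up to a relative error $O(e^V(\log_2q-V)/\log q)$.

\section{Estimates for sums over the $q_n$}

For large $x$, \eqref{count} gives $\A(2x)-\A(x)\asymp\A(x)\asymp x(\log x)^{A-1}$, and \eqref{H0} gives $H(x)\ll(\log x)^A\log\log x$.

\begin{lem}\label{sums}
Fix $0\leq\theta<1$. For large $x$, and all $y\geq x$ and $j\geq1$,
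\begin{gather}
\sum_{q_n\leq x}(x/q_n)^\theta+\sum_{q_n\geq x}(x/q_n)^2\ll\A(x),\label{s1}\\
\sum_{x\leq q_n\leq y}x/q_n\ll\A(x)(1+\log(y/x))^{A+1},\label{s2}\\
\sum_{xe^{-j}<q_n\leq xe^{1-j}}x/q_n\ll j\A(x).\label{s3}
\end{gather}
The factor $j$ may be omitted in \eqref{s3} if the sum is restricted to $q_n>\sqrt x$.
\end{lem}

\begin{proof}
For $v\geq1$, the sum of $1/q_n$ over $v/e\leq q_n\leq v$ is $\ll(\log2v)^{A-1}$. The ratio of this to $(\log x)^{A-1}$ is $O(1)$ if $\sqrt x\leq v\leq x$. It is $O(1+\log(x/v))$ if $v\leq x$, and $O((1+\log(v/x))^A)$ if $v\geq x$. Now sum over such intervals.
\end{proof}

We have $\A(q_L)\asymp L$, so that $q_L\asymp e^{W_L}$. Since $\min(1,a)\leq\sqrt a$, it follows from \eqref{s1} that for $s<q_L$,
\begin{equation}\label{Delta}
\max\{s/q_L,\ \A(s)/L\}\leq\Delta(s)\ll(s/q_L)^{1/2}.
\end{equation}

\section{Estimates for the cumulant generating function}

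Assume (C1) and (C2). For $a>0$ write
\[
\psi_n(a)=\log\ex(e^{a\Y(n)})=a(1-\omega_n(a)).
\]
Then $0\leq\psi_n(a)\leq a^2/2$. By convexity $\omega_n$ is non-increasing, with values in $[0,1]$. We have $\omega_n(a)\leq1/t-a^{-1}\log\pr(\Y(n)>1-1/t)$. Taking $t=(\frac12\log a)^2$ or $t=a^{3/4}$ for large $a$, we get
\begin{equation}\label{omega}
\omega_n(a)\ll1/\log^2(2+a),\qquad\text{and}\qquad\omega_n(a)\ll a^{-3/4}\ \text{ under \eqref{reg}}.
\end{equation}
Under (C3), the corresponding function $\omega$ for $\Y$ satisfies $\omega_n=\omega+O(1/\log^22n)$, so it also obeys the first bound.

A \emph{block} is a set $\B$ of indices $n\leq\A(Q)$; empty blocks are always ignored. We put
\[
S_\B(\X)=\sum_{n\in\B}\frac{\X(n)}{q_n},\qquad h_\B=\sum_{n\in\B}\frac1{q_n},\qquad K_\B(u)=\sum_{n\in\B}\psi_n\Big(\frac u{q_n}\Big)\geq0,
\]
so that $uh_\B-K_\B(u)=\sum_{n\in\B}(u/q_n)\omega_n(u/q_n)$. For a block $\B_j$ we abbreviate these to $S_j,h_j,K_j$. Finally, let $I(V)=\sup_{u\geq0}(uV-K(u))$.

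\begin{lem}\label{rate}
For large $u\leq Q/2$,
\begin{equation}\label{crude}
K(u)=uH(u)+O(\A(u))\qquad\text{and}\qquad uK'(u)=uH(u)+O(\A(u)).
\end{equation}
If $W$ and $\log Q-W$ are large, then $K'(s)=V$ has a unique solution, and $s\asymp e^W$. If \textup{(C3)} also holds, then
\[
I(V)=\alpha\beta\,\kappa(\beta e^W/Q)W^{A-1}e^W\big(1+O(W^{-1}\log W+W^{1-B})\big).
\]
\end{lem}

\begin{proof}
By \eqref{omega} and Lemma \ref{sums}, for large $u\leq Q$,
\[
K(u)-uH(u)\ll\frac{uH(\sqrt u)}{\log^2u}+\A(u)\sum_{j\geq1}\frac1{j^2}+\sum_{q_n>u}\frac{u^2}{q_n^2}\ll\A(u).
\]
Convexity gives $K(u)\leq uK'(u)\leq K(2u)-K(u)$, and \eqref{crude} follows. Put $Z=\beta e^W$. For $x\asymp1$, \eqref{H0} gives
\begin{equation}\label{HV}
H(xZ)-V=\alpha W^{A-1}\big(\log x+O(W^{-1}+W^{1-B})\big).
\end{equation}
Hence $K'(Z/C)<V<K'(CZ)$ for a large constant $C$. As $K$ is strictly convex, this locates $s$.

Now assume (C3). Proposition 5.3 of \cite{GL}, with its cutoff tending to infinity, states that for large $u$
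\[
\sum_{n\geq1}\psi_n(u/q_n)=uH(u)+\alpha u(\log u)^{A-1}\Big(\eta_\Y+O\Big(\frac{\log\log u}{\log u}\Big)\Big).
\]
We subtract the terms with $q_n>Q\geq u$. For $0<a<1$, the function $e^{ay}-ay$ has derivative $O(a^2)$ on $[-1,1]$, so $\psi_n(a)=f(a)+O(a^2/\log^22n)$. Also $f(a)\ll a^2$ and $f'(a)\ll a$. By partial summation these terms contribute
\begin{multline*}
\alpha\int_Q^\infty f(u/t)(\log(t/\beta))^{A-1}dt+O(u(\log u)^{A-2})\\
=\alpha u(\log u)^{A-1}\bigg(\int_0^{u/Q}\frac{f(y)}{y^2}dy+O\Big(\frac1{\log u}\Big)\bigg).
\end{multline*}
With \eqref{HV} and $\lambda=Z/Q$, we deduce for $1/C\leq x\leq C$ that
\[
\frac{xZV-K(xZ)}{\alpha ZW^{A-1}}=-x\log x-x\int_{\lambda x}^\infty\frac{f(y)}{y^2}dy+O\Big(\frac{\log W}W+\frac1{W^{B-1}}\Big).
\]
The main term is $-x(\log x+O(1))$ for all $x>0$. Its supremum $\kappa(\lambda)$ is therefore $\asymp1$, and is attained in $[1/C,C]$ if $C$ is large. The supremum defining $I(V)$ is attained at $x=s/Z$, in the same interval. This proves the lemma.
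\end{proof}

\section{Using the hypothesis AIH block by block}

Let $\eps>0$ be a small constant, let $\Theta$ and $Q$ be large in terms of $\eps$, and assume AIH$(L,Q)$ with $\Theta\log H(Q)\leq L\leq\A(Q)$. In particular $L$ is large. Implied constants do not depend on $\eps$ unless this is indicated.

Consider a block with sum $S$ and weight $h=h_\B$. The norm $\|\sum c_jx^j\|=\sum|c_j|h^j$ is submultiplicative, and dominates the maximum on $[-h,h]$. Suppose that polynomials $P_j$ are attached to disjoint blocks and have total degree at most $L$. Expanding into monomials, we see that
\begin{equation}\label{AIH}
\ex\prod_jP_j(S_j(\X))=\prod_j\ex P_j(S_j(\Y))+O\Big(e^{-L}\prod_j\|P_j\|\Big).
\end{equation}

We say that $F:[-h,h]\to\mathbb C$ has \emph{cost} $D$ if $\ex|F(S(\Y))|\leq1+L^{-5}$ and if, for each of $G=F$ and $G=|F|$, there are polynomials $P,R$ of degree at most $D$ and norm at most $e^D$ such that
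\[
|G-P|\leq R\ \text{ on }[-h,h],\qquad\ex R(S(\Y))\leq L^{-5}.
\]

\begin{lem}\label{product}
Suppose that $F_1,\dots,F_r$ are attached to $r\ll\log L$ disjoint blocks, and have total cost at most $L/2$. Then
\[
\ex\prod_jF_j(S_j(\X))=\prod_j\ex F_j(S_j(\Y))+O(L^{-4}).
\]
\end{lem}

\begin{proof}
Let $P_j,R_j$ be the polynomials for $F_j$, and let $P_j^*,R_j^*$ be those for $|F_j|$. We may take $P_j^*$ real. Then $U_j=P_j^*+R_j^*+R_j$ dominates both $|F_j|$ and $|P_j|$, and $\ex U_j(S_j(\Y))\leq1+4L^{-5}$. Telescoping gives
\[
\Big|\prod_jF_j-\prod_jP_j\Big|\leq\sum_jR_j\prod_{i\neq j}U_i.
\]
In the model, the right side has mean $O(rL^{-5})$. By \eqref{AIH}, replacing $\Y$ by $\X$ changes its mean, and that of $\prod P_j$, by $O(r3^re^{-L/2})$.
\end{proof}

From now on $z=u+it$ with $u\geq0$.

\begin{lem}\label{taylor}
Let $k$ be a positive even integer and $d>0$. If $|z|d\leq k$ and $\ex(eS(\Y)/d)^k\leq L^{-5}$, then $e^{zx-K_\B(u)}\one_{|x|\leq d}$ has cost $k(1+\log^+(h/d))$. In particular, if $|z|h\leq\eps L$, then $e^{zx-K_\B(u)}$ has cost $O(\eps L)$.
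\end{lem}

\begin{proof}
Let $P(x)=\sum_{l<k}(zx)^l/l!$ and $R(x)=(ex/d)^k$. We have $|x/d|^l\leq(x/d)^k$ if $|x|\leq d$ and $l\geq k$, and also if $|x|>d$ and $l<k$. Hence $|e^{zx}\one_{|x|\leq d}-P(x)|\leq R(x)$. Both norms are at most $e^k\max(1,h/d)^k$, and $e^{-K_\B(u)}\leq1$. The same argument applies with $u$ in place of $z$. For the last assertion take $d=e^2h$ and $k=2\lceil4\eps L\rceil$.
\end{proof}

We use this to treat all the variables with $n>L$.

\begin{lem}\label{tail}
The indices $L<n\leq\A(Q)$ can be split into $O(\log L)$ blocks, with thresholds $d_j$, so that the following hold.
\begin{enumerate}
\item[(i)] The event $\G$ that $|S_j(\X)|\leq d_j$ for all $j$ has $\pr(\G^c)\leq e^{-\eps L/3}$.
\item[(ii)] If $|z|\leq\eps q_L$, then the functions $F_j(x)=e^{zx-K_j(u)}\one_{|x|\leq d_j}$ have total cost $O(\eps L)$, and $\ex F_j(S_j(\Y))=\ex e^{zS_j(\Y)-K_j(u)}+O(L^{-5})$.
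\end{enumerate}
\end{lem}

\begin{proof}
Let $j_1$ be the largest integer with $2^{j_1}\leq\eps L$. For $0\leq j\leq j_1$, the $j$th block consists of the $n>L$ with $2^j\leq\log(eq_n/q_L)<2^{j+1}$, the upper limit being dropped when $j=j_1$. Put
\[
d_j=2^{-j}L/q_L,\qquad k_j=2\lceil2^{-j}\eps L\rceil,
\]
so that $|z|d_j\leq k_j$. By \eqref{s1}, the sum $v_j$ of $q_n^{-2}$ over the block is $\ll Lq_L^{-2}2^{jA}e^{-2^j}$. Therefore $e^2k_jv_j/d_j^2\ll\eps2^{j(A+1)}e^{-2^j}$, and so this quantity is at most $\exp(-2^{j-1})$ for small $\eps$. Each $\Y(n)$ is the conditional mean of a fair random sign, so the inequalities of Jensen and Khintchine give
\[
\ex(eS_j(\Y)/d_j)^{k_j}\leq(e^2k_jv_j/d_j^2)^{k_j/2}\leq e^{-\eps L/2}.
\]
For $j<j_1$ we have $h_j/d_j\ll2^{j(A+2)}$ by \eqref{s2}. For $j=j_1$ we have $k_j\leq4$ and $h_j/d_j\leq q_LH(Q)$. By Lemma \ref{taylor} the total cost is
\[
\ll\eps L\sum_j(j+1)2^{-j}+\log(q_LH(Q))\ll\eps L.
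\]
Markov's inequality and \eqref{AIH} give $\pr(|S_j(\X)|>d_j)\ll e^{-\eps L/2}+e^{-L+O(\eps L)}$, which proves (i). Finally $u^2v_j\ll\eps^2L$, so by Cauchy--Schwarz
\[
\ex\big(e^{uS_j(\Y)}\one_{|S_j(\Y)|>d_j}\big)\leq e^{u^2v_j-\eps L/4}\leq L^{-5}.\qedhere
\]
\end{proof}

For small $q_n$, Taylor's series is too expensive. The next lemma uses the classical square-root saving in the Chebyshev expansion of an exponential. It also allows the interval of approximation to end at a point $b<h$ which the model rarely reaches.

\begin{lem}\label{cheb}
Let $u>0$, $0\leq b\leq h$ and $m\geq(\log L)^2$, and let $k$ be an integer with $m+|z|\sqrt{mh/u}\leq k\leq L$. Suppose that $ub\leq K_\B(u)+5m$. If $b<h$, suppose also that
\[
b':=b-m/u\geq0\qquad\text{and}\qquad\pr(S(\Y)>b')\leq e^{-80k}.
\]
If $F(x)=e^{zx}$ on $[-h,b]$ and $|F(x)|\leq\exp(ub+k\sqrt{(x-b)/h})$ on $(b,h]$, then $e^{-K_\B(u)}F$ has cost $O(k)$.
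\end{lem}

\begin{proof}
We have $\ex|F(S(\Y))|\leq e^{K_\B(u)}+e^{ub-79k}\leq e^{K_\B(u)}(1+L^{-5})$. Since $|F|$ satisfies the hypotheses with $z=u$, it suffices to approximate $F$.

Let $\xi(x)=(2x+h-b)/(h+b)$, which maps $[-h,b]$ onto $[-1,1]$, and let $T_j$ be the Chebyshev polynomials. As $\|\xi\|\leq3$, their recurrence gives $\|T_j(\xi)\|\leq7^j$. Put $\rho=m/k\leq1$. On the ellipse $\xi(x)=\cos(\theta+i\rho)$ we have
\[
\mathrm{Re}\,z(x-b)\leq\frac{h+b}2\Big(\sqrt{u^2+|z|^2\sinh^2\rho}-u\Big)\leq\frac{h|z|^2\rho^2}u\leq m.
\]
Shifting the contour in the formula for the Chebyshev coefficients, we find that $e^{zx}=\sum_jc_jT_j(\xi(x))$ with $|c_j|\leq2e^{ub+m-j\rho}$. Let $P$ be the sum over $j\leq9k$. Then $\|P\|\leq e^{ub+O(k)}$, and
\[
|e^{zx}-P(x)|\leq2ke^{ub-8m}\leq e^{ub-7m}\qquad(-h\leq x\leq b).
\]
If $b=h$, we take $R=e^{ub-7m}$ and are done.

Otherwise let $b<x\leq h$. We have $\xi(x)\geq1+(x-b)/h$, and $T_j(1+y)\geq\frac12e^{j\sqrt y}$ for $0\leq y\leq1$. Hence $|F(x)|\leq2e^{ub}T_{9k}(\xi(x))$. The same bound holds for $|P(x)|$, by the extremal property of $T_{9k}$, because $|P|\leq2e^{ub}$ on $[-h,b]$. Let $\xi_1$ be defined like $\xi$, with $b'$ in place of $b$, and set
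\[
R(x)=e^{ub-7m}+4e^{ub}\bigg(\frac{T_{9k}(\xi(x))\,T_{9k}(\xi_1(x))}{T_{9k}(\xi_1(b))}\bigg)^2.
\]
Then $|F-P|\leq R$ on all of $[-h,h]$. Since $k\geq\sqrt{muh}$, we have $T_{9k}(\xi_1(b))\geq\frac12e^{9m}$, so $R\leq2e^{ub-7m}$ on $[-h,b']$. Also $\|R\|\leq5\cdot7^{36k}e^{ub}$. Therefore
\[
\ex R(S(\Y))\leq2e^{ub-7m}+5\cdot7^{36k}e^{ub-80k}\leq3e^{ub-7m}\leq L^{-5}e^{K_\B(u)}.
\]
Dividing $P$ and $R$ by $e^{K_\B(u)}\geq e^{ub-5m}$ completes the proof.
\end{proof}

\section{The full range: Proof of Theorem \ref{main}}

\begin{pro}\label{key}
Assume CRVH$(\Y)$. Let $s$ be large with $\Delta(s)\leq\eps^2$, and put $V=K'(s)$ and $\delta=(\log s)^{A-2}\log\log s$. Then, for some constant $C$,
\[
\Phi_Q(\X,V)\leq e^{-I(V)+Cs\delta}\qquad\text{and}\qquad\Phi_Q(\X,V-C\delta)\geq e^{-I(V)-Cs\delta}.
\]
\end{pro}

\begin{proof}
Put $N=\A(s)$. By \eqref{Delta} and \eqref{crude}, we have $s\leq\eps^2q_L$ and $I(V)\ll N\leq\eps^2L$. Throughout the proof $s/2\leq u\leq2s$.

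\medskip\noindent\emph{The blocks.}
Let $\B_*=\{n:q_n\leq\sqrt s\}$. Write $H^\flat=H_\X-S_*(\X)$ and $K^\flat=K-K_*$. By \eqref{omega},
\begin{equation}\label{star}
0\leq h_*-K_*(w)/w\ll H(s)/\log^2s\ll\delta\qquad(w\geq s^{3/4}).
\end{equation}
For $n>L$ we use the blocks of Lemma \ref{tail}. If $s\geq(\log L)^8$, we split the remaining indices into $\mathcal M=\{n\leq L:q_n>s\}$ and
\[
\B_J=\{n:q_n>\sqrt s,\ J\leq\log(es/q_n)<2J\}\qquad(J=1,2,4,\dots;\ J\leq\log s).
\]
If $s<(\log L)^8$, we put all of them into $\mathcal M$, and every step below that involves the $\B_J$ is omitted. In both cases $uh_{\mathcal M}\leq\eps L$ and $s^{3/4}h_*\leq\eps L$, so Lemma \ref{taylor} applies to $\mathcal M$ and $\B_*$.

By \eqref{s3} and \eqref{omega},
\begin{equation}\label{hJ}
sh_J\ll NJ,\qquad h_J-K_J(u)/u\ll h_J/J^2.
\end{equation}
Lemma \ref{cheb} with $b=h_J$ would give cost $O(N)$ for each of about $\log\log s$ blocks, which is too much. We therefore choose smaller values of $b$.

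\medskip\noindent\emph{The thresholds.}
Let $\Lambda$ be a large constant, put $\lambda_J=\Lambda J^2s$, and let
\[
b_J^0=K_J(\lambda_J)/\lambda_J+N/(J^2s).
\]
Markov's inequality gives
\begin{equation}\label{rare}
\pr(S_J(\Y)>b_J^0)\leq e^{-\Lambda N}.
\end{equation}
On $\B_J$ we have $\omega_n=\omega+O(1/\log^2s)$. We group the indices according to $e^{j-1}\leq s/q_n<e^j$, and put $l=\lceil\log(\Lambda J^2)\rceil$. Since $\omega$ is non-increasing, Lemma \ref{sums} gives
\begin{align*}
s\Big(\frac{K_J(\lambda_J)}{\lambda_J}-\frac{K_J(u)}u\Big)&=\sum_{n\in\B_J}\frac s{q_n}\big(\omega_n(u/q_n)-\omega_n(\lambda_J/q_n)\big)\\
&\ll N\sum_{j\geq J}\big(\omega(e^{j-2})-\omega(e^{j+l})\big)+\frac{NJ}{\log^2s}\ll\frac{Nl}{J^2}+\frac{NJ}{\log^2s},
\end{align*}
because the last sum telescopes. Hence $ub_J^0\leq K_J(u)+m_J$, where
\[
m_J=C_1N\big(J^{-3/2}+J/\log^2s\big)\log\Lambda\geq s^{1/4}\geq(\log L)^2
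\]
and $C_1$ does not depend on $\Lambda$. Define
\[
b_J=\min(h_J,\,b_J^0+2m_J/s),\qquad k_J=\big\lceil m_J+\sqrt{2sh_Jm_J}\,\big\rceil.
\]
Then $ub_J\leq K_J(u)+5m_J$, and $b_J-m_J/u\geq b_J^0\geq0$ if $b_J<h_J$. By \eqref{hJ} we have $k_J\ll N(J^{-1/4}+J/\log s)\log\Lambda$. As $J$ runs over powers of $2$,
\begin{equation}\label{total}
\sum_Jk_J\ll N\log\Lambda.
\end{equation}

The sums $S_J(\X)$ may exceed their thresholds, and we must control the effect of this. Given $x_J\in[-h_J,h_J]$, let $y_J=(x_J-b_J)^+/h_J$ and $y=\max_Jy_J$. Since $b_J\geq K_J(s)/s$, \eqref{hJ} gives $y_J\ll J^{-2}$. Thus
\[
\sum_Js(x_J-b_J)^+\ll N\sum_JJ\min(y,J^{-2})\ll N\sqrt y.
\]
So there is a positive integer $C_2$, independent of $\Lambda$, such that
\begin{equation}\label{excess}
\prod_Je^{sx_J}\leq\sum_{J'}\exp\big(C_2N\sqrt{y_{J'}}\big)\prod_Je^{s\min(x_J,b_J)}.
\end{equation}
By \eqref{total} and \eqref{hJ}, we can fix $\Lambda$ so large that, for every $J$,
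\[
80(k_J+C_2N)\leq\Lambda N\qquad\text{and}\qquad uh_J-K_J(u)\leq(\Lambda-1)N.
\]
By \eqref{rare}, Lemma \ref{cheb} now applies to $\B_J$ with $z=u$, $b=b_J$, $m=m_J$, and with either $k=k_J$ or $k=k_J+C_2N$.

\medskip\noindent\emph{The upper bound.}
In each term of \eqref{excess}, only the block $J'$ needs the larger value of $k$. After normalization, this term and the factors for $\mathcal M$ and for $n>L$ have total cost $O(N+\eps L)\leq L/2$. Lemma \ref{product} therefore gives
\[
\ex\big(\one_\G e^{sH^\flat}\big)\ll e^{K^\flat(s)}\log\log s.
\]
Since $H_\X\leq H^\flat+h_*$, Markov's inequality and \eqref{star} yield
\[
\Phi_Q(\X,V)\leq e^{-\eps L/3}+\exp\big(K(s)-sV+O(s\delta)\big).
\]
This proves the first assertion, as $I(V)=sV-K(s)\ll\eps^2L$.

\medskip\noindent\emph{The lower bound.}
Let $\G'$ be the event that $\G$ holds and $S_J(\X)\leq b_J$ for all $J$. By \eqref{rare} and the choice of $\Lambda$, we have $\ex(e^{uS_J(\Y)}\one_{S_J(\Y)>b_J})\leq e^{K_J(u)-N}$. Lemma \ref{product} thus gives, for $0\leq w\leq s^{3/4}$,
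\begin{equation}\label{laplace}
\ex\big(\one_{\G'}e^{uH^\flat+wS_*(\X)}\big)=e^{K^\flat(u)+K_*(w)}\big(1+O(L^{-4})\big).
\end{equation}
Take $w=s^{3/4}$, and let $\widetilde\pr$ be the probability measure whose density is proportional to $\one_{\G'}e^{sH^\flat+wS_*(\X)}$. Put $\mu=(K^\flat)'(s)$. We have
\begin{equation}\label{var}
(K^\flat)''(u)\leq\sum_{q_n>\sqrt s}q_n^{-2}\ll s^{-1/3}.
\end{equation}
It follows from \eqref{laplace} that each of
\[
\exp\big(\pm s^{1/6}(H^\flat-\mu)\big)\qquad\text{and}\qquad\exp\big(K_*(w)-wS_*(\X)\big)
\]
has mean $O(1)$ under $\widetilde\pr$. By Markov's inequality and \eqref{star}, there is an event of $\widetilde\pr$-probability at least $\frac12$ on which
\[
H^\flat=\mu+O(s^{-1/6})\qquad\text{and}\qquad S_*(\X)\geq h_*-O(\delta).
\]
On this event $H_\X>V-C\delta$, because $V=\mu+K_*'(s)\leq\mu+h_*$. Moreover the density of $\widetilde\pr$ there is at most $\exp(s\mu-K^\flat(s)+O(s^{5/6}))$. Finally $s\mu-K^\flat(s)\leq I(V)$, since $sK_*'(s)\geq K_*(s)$. This proves the second assertion.
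\end{proof}

\begin{proof}[Deduction of Theorem \ref{main}]
Since $e^{W_L}\asymp q_L\leq Q$, Lemma \ref{rate} applies in the range \eqref{range}, and gives $s\asymp e^W$ with $K'(s)=V$. By \eqref{Delta} we have $\Delta(s)\ll e^{-\Theta/2}$, so Proposition \ref{key} applies.

We also apply it at $V'=V+C'W^{A-2}\log W$, where $C'$ is a large constant. Here $W\leq W(V')\leq W+1$, so the corresponding point $s'$ is again $\asymp e^W$, and $I(V')\leq I(V)+s'(V'-V)$. The upper bound at $V$ and the lower bound at $V'$ together give
\[
\log\Phi_Q(\X,V)=-I(V)+O(e^WW^{A-2}\log W).
\]
The theorem now follows from the formula for $I(V)$ in Lemma \ref{rate}.
\end{proof}

\section{The relative error: Proof of Theorem \ref{ratio}}

Assume (C1), \eqref{reg} and \eqref{range}. Let $K'(s)=V$, $N=\A(s)$ and $\sigma^2=K''(s)$. As before, $s\asymp e^W$, $\Delta:=\Delta(s)\leq\eps^2$ and $I(V)\ll N\leq\eps^2L$. Clearly $\Delta\asymp\Delta(e^W)$. We combine exponential tilting with one-sided approximation, as is done for special families in \cite{Mi,DW}. Define measures on $\mathbb R$ by
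\[
\nu_\Y(E)=\ex\big(e^{sH_\Y-K(s)}\one_{H_\Y-V\in E}\big),\qquad\nu_\X(E)=\ex\big(\one_\G\,e^{sH_\X-K(s)}\one_{H_\X-V\in E}\big),
\]
and write $\widehat\nu(t)=\int e^{itx}d\nu(x)$.

\begin{lem}\label{compare}
Let $\tau=\eps s/(4\Delta)$. Then $s\leq\tau\leq\eps q_L/4$, and $\widehat\nu_\X(t)=\widehat\nu_\Y(t)+O(L^{-4})$ for $|t|\leq\tau$.
\end{lem}

\begin{proof}
The bounds on $\tau$ follow from \eqref{Delta}. Put $z=s+it$, so that $|z|\leq2\tau$. By Lemmas \ref{product} and \ref{tail}, it suffices to split the $n\leq L$ into $O(\log L)$ blocks for which the functions $e^{zx-K_\B(s)}$ have total cost $O(\eps L)$.

If $s<(\log L)^8$, we use a single block. Its weight $h$ is at least $2H(s)$, so $sh\leq2L\Delta$ and $|z|h\leq\eps L$. Lemma \ref{taylor} applies.

Otherwise Lemma \ref{taylor} applies in the same way to $\{n\leq L:q_n>s\}$. We split the rest into the blocks $se^{-j}<q_n\leq se^{1-j}$, where $1\leq j\leq1+\log s$. By \eqref{s3} and \eqref{omega},
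\[
sh_j\ll jN,\qquad sh_j-K_j(s)\leq m_j:=CNe^{-j/2},
\]
and $m_j\geq s^{1/4}\geq(\log L)^2$. By Lemma \ref{cheb} with $b=h_j$, the $j$th block has cost $\ll(\tau/s)N\sqrt j\,e^{-j/4}$. The total is $\ll\tau N/s\leq\eps L$.
\end{proof}

\begin{lem}\label{gauss}
We have $s^2\sigma^2\asymp N$ and $\int_{-Q/2}^{Q/2}|\widehat\nu_\Y(t)-e^{-\sigma^2t^2/2}|\,dt\ll s/N$.
\end{lem}

\begin{proof}
Tilt the model by $e^{sH_\Y-K(s)}$. The $\Y(n)$ remain independent. Put $a_n=s/q_n$. If $a_n\leq1$, the tilted variance of $\Y(n)$ is at least $e^{-2}\ex\,\Y(n)^2\gg1$. If $a_n>1$, the variable $\zeta=a_n(1-\Y(n))\geq0$ satisfies
\[
\widetilde\ex\,e^\zeta=e^{a_n\omega_n(a_n)}\leq\exp(Ca_n^{1/4}),
\]
and so $\widetilde\ex\,\zeta^3\ll a_n^{3/4}$. By \eqref{s1} we obtain $s^2\sigma^2\asymp N$, and the third absolute central moments of the $a_n\Y(n)$ have sum $O(N)$. The Lyapunov ratio $\ell$ is therefore $O(N^{-1/2})$. The standard inequality \cite[Ch.~V, Lemma 1]{Pe}
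\begin{equation}\label{petrov}
|\widehat\nu_\Y(t)-e^{-\sigma^2t^2/2}|\leq16\ell|\sigma t|^3e^{-\sigma^2t^2/3}\qquad(|\sigma t|\leq1/(4\ell))
\end{equation}
shows that $|t|\leq cs$ contributes $O(s/N)$.

For $cs<|t|\leq Q/2$, put $y=\max(s,|t|)$. Each $n$ with $y<q_n\leq2y$ gives a factor of $\widehat\nu_\Y(t)$ of modulus at most $1-c't^2/q_n^2$, by the lower bound for its variance. Hence $|\widehat\nu_\Y(t)|\leq\exp(-c''\A(y))$. This range is negligible, as is the Gaussian tail.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ratio}]
Write $\mathcal J(\nu)=\int_{x>0}e^{-sx}d\nu(x)$. Then
\[
\Phi_Q(\Y,V)=e^{-I(V)}\mathcal J(\nu_\Y),\qquad\Phi_Q(\X,V)=e^{-I(V)}\big(\mathcal J(\nu_\X)+O(L^{-4})\big),
\]
by Lemma \ref{tail}(i). We claim that, for finite positive measures $\nu,\nu'$ and $U\geq s$,
\begin{equation}\label{smooth}
\mathcal J(\nu')-\mathcal J(\nu)\ll\frac1U\int_{-U}^U|\widehat\nu(t)|\,dt+\frac1s\int_{-U}^U|\widehat{\nu'}(t)-\widehat\nu(t)|\,dt.
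\end{equation}
Indeed, Selberg's functions (see \cite{Va}) satisfy $G^-\leq\one_{(0,y]}\leq G^+$ and $\int(G^+-G^-)\ll1/U$, and their Fourier transforms are supported in $[-U,U]$. Fourier inversion then bounds $\nu'((0,y])-\nu((0,y])$ by the right side of \eqref{smooth}, with $y+1/U$ in place of $1/s$. Integrating against $se^{-sy}dy$ proves the claim.

First let $\nu$ be the centered normal law of variance $\sigma^2$, and take $\nu'=\nu_\Y$ and $U=Q/2$. Lemma \ref{gauss} gives
\begin{equation}\label{saddle}
\mathcal J(\nu_\Y)=\frac{1+O(N^{-1/2}+s/Q)}{s\sigma\sqrt{2\pi}}\asymp\frac1{\sqrt N}.
\end{equation}
Next take $\nu=\nu_\Y$, $\nu'=\nu_\X$ and $U=\tau$. By Lemmas \ref{compare} and \ref{gauss},
\[
\mathcal J(\nu_\X)-\mathcal J(\nu_\Y)\ll\frac1{\tau\sigma}+\frac\tau{sL^4}\ll_\eps\frac\Delta{\sqrt N},
\]
where we used $\Delta\geq s/q_L\gg1/(L\log L)$. Since $s/Q\leq\Delta$, both assertions follow.
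\end{proof}

\section{Optimality: Proof of Theorem \ref{sharp}}

\subsection*{Part (a)}
Let $W(V_1)=W_L+\Theta$. Increasing $Q$ only increases $K$. So Markov's inequality and Lemma \ref{rate}, applied with a much larger cutoff, give $\Phi_Q(\Y,V_1)\leq\exp(-ce^\Theta L)\leq e^{-L}$. Let $\X$ have the law of the model conditioned on $H_\Y\leq V_1$. This changes each moment by at most $2e^{-L}$. \qed

\subsection*{Part (b)}
Put $\X(n)=(1-p)\Y(n)+p$, where $p=e^{-L}/L$. Each moment of order at most $L$ changes by at most $2e^{-L}$. Now $H_\X\geq(1-p)H_\Y+e^L/L$, while $H_\Y$ has mean $0$ and bounded variance. Since $V\leq L$ when $W\leq W_L$, the claim follows from Chebyshev's inequality. \qed

\subsection*{Part (c)}
As in the classical moment problem, we use a quadrature formula with a node next to the threshold. We apply it along random circles in a torus.

Let $\varrho(\theta)$ be $1$ or $2\sin^2\theta$, according to the model. Then $(\varrho\sin)'=a\varrho\cos$, with $a=1$ or $3$. Choose $\phi_1,\dots,\phi_L$ uniformly in $\mathbb R/2\pi\mathbb Z$, and fair signs $v_1,\dots,v_L$, independently of one another and of the model. For real $u$, let $\mathbf x(u)$ have coordinates $\cos(\phi_n+uv_n)$ for $n\leq L$, and $\Y(n)$ for $L<n\leq\A(Q)$. Put
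\[
w(u)=\prod_{n\leq L}\varrho(\phi_n+uv_n)\big(1-v_n\sin(\phi_n+uv_n)\big)\geq0.
\]
For fixed $u$ and bounded $F$, we translate the $\phi_n$ and then average over the signs. This gives
\begin{equation}\label{ident}
\ex\,w(u)F(\mathbf x(u))=\ex F(\mathbf Y),\qquad-\ex\,w'(u)F(\mathbf x(u))=a\sum_{n\leq L}\ex\,\Y(n)F(\mathbf Y),
\end{equation}
where $\mathbf Y$ is the vector of the $\Y(n)$.

Let $M=4L+1$. If $F$ is a polynomial of degree at most $L$, then $w(u)F(\mathbf x(u))$ is a trigonometric polynomial of degree less than $M$. Its average over any $M$ equally spaced points thus equals its average over the circle. Hence, for an \emph{arbitrary} random variable $U$, the formula
\[
F\longmapsto\ex\,\frac1M\sum_{j=1}^Mw(U+2\pi j/M)\,F(\mathbf x(U+2\pi j/M))
\]
defines a probability law with exact moments.

The function $g(u)=\sum_nx_n(u)/q_n$ is a trigonometric polynomial of degree at most $1$. So $\{u:g(u)>V\}$ is an arc $(u_0,u_1)$ with distinct endpoints, or is empty, or misses at most one point. In the last two cases put $u_0=u_1=0$. Compare the two laws obtained from $U=u_0\pm\vartheta$, and let $\vartheta\downarrow0$. The node at $u_0$ lies inside the arc for one law and outside it for the other. The only other node that can change sides is a node at $u_1$. By dominated convergence and \eqref{ident}, the difference of the two tail probabilities tends to a limit which is at least
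\begin{equation}\label{jump}
\frac{\ex(w(u_0)-w(u_1))}M=-\frac1M\,\ex\int_0^{2\pi}w'(u)\one_{g(u)>V}\,du=\frac{2\pi a}M\sum_{n\leq L}\ex\big(\Y(n)\one_{H_\Y>V}\big).
\end{equation}
It remains to show that this is $\gg\Delta\Phi_Q(\Y,V)$, in the notation of Section 7.

Let $p_n$ be the density of $H_\Y-\Y(n)/q_n$. Since $\ex\,\Y(n)=0$,
\begin{equation}\label{cov}
\ex\big(\Y(n)\one_{H_\Y>V}\big)=\ex\bigg(\Y(n)\int_{V-\Y(n)/q_n}^Vp_n(x)\,dx\bigg)\geq0.
\end{equation}
Suppose that $q_n>2s$. Under the tilted measure, $H_\Y-\Y(n)/q_n$ has mean $V+O(1/s)$, variance $\sigma^2(1+O(1/N))$ and Lyapunov ratio $O(N^{-1/2})$.

For $s<q_m\leq2s$, consider the tilted characteristic function of $\Y(m)$ at a real point $b$. Its modulus is at most $1-cb^2$ for $|b|\leq1$, is uniformly less than $1$ on compact sets not containing $0$, and is $O(|b|^{-1/2})$ by van der Corput's lemma. It is therefore at most $(1+cb^2)^{-1/4}$. So the tilted characteristic function of $H_\Y-\Y(n)/q_n$ is bounded by $(1+ct^2/s^2)^{-cN}$ for all real $t$.

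We use this bound for $|t|>cs$, and the analogue of \eqref{petrov} for $|t|\leq cs$. Fourier inversion shows that the tilted density is within $O(s/N)$ of the corresponding normal density, and hence is $\gg1/\sigma$ for $|x-V|\leq1/s$. Undoing the tilt and using \eqref{saddle}, we get $p_n(x)\gg s\Phi_Q(\Y,V)$ for these $x$. Thus \eqref{cov} is $\gg(s/q_n)\Phi_Q(\Y,V)$.

Finally $\sum_{n\leq L,\,q_n>2s}s/q_n\gg L\Delta$, since the terms with $q_n\leq4s$ already contribute $\gg\A(2s)$. So \eqref{jump} is $\gg\Delta\Phi_Q(\Y,V)$, and for small $\vartheta$ one of the two laws has the required property. \qed

\subsection*{Part (d)}
Let the $\Y(n)$ be identically distributed, with density proportional to $\exp(-e^{1/\sqrt{1-|y|}})$ on $(-1,1)$. Integrating over $1-1/t<y<1-1/(t+1)$ verifies (C2), so CRVH holds. For large $u$ we have $\pr(\Y>1-1/\log^2u)\ll e^{-u}$, and hence $\omega(u)\gg1/\log^2u$.

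Let $s\to\infty$, and put $Q=s^2$ and $L=[s\sqrt{\log\log s}/\log s]$. Define $\B_*$, $K^\flat$ and $\mu$ as in Section 6, and let $V=h_*+\mu-s^{-1/7}$. By \eqref{star} and \eqref{crude} we have $V=H(s)+O(1/\log s)$. Thus $W=\log s+O(1)$ and $W_L-W=\frac12\log_3s+O(1)$.

We alter only the first $r=\A(\sqrt s)\leq\sqrt s$ variables. Put $d=(4/\log s)^2$. Their joint density is at least $\exp(-2s^{3/4})$ on $\Omega=[d-1,1-d]^r$. Let $P_k$ be the orthonormal Legendre polynomials of $[d-1,1-d]$. Then $|P_k|\leq\sqrt{2k+1}$ on this interval, and $|P_k(1)|\leq\sqrt{2k+1}\,e^{2k\sqrt d}$. The kernel
\[
G(\mathbf x)=\sum_{k_1+\dots+k_r\leq L}\ \prod_{i\leq r}P_{k_i}(1)P_{k_i}(x_i)
\]
satisfies $\int_\Omega FG=F(1,\dots,1)$ for all polynomials $F$ of degree at most $L$. On $\Omega$ we have $|G|\leq(2L+1)^{2r}e^{8L/\log s}$.

Put $p=e^{-9L/\log s}$. We subtract $pG\one_\Omega$ from the joint density, which remains non-negative, and add an atom of mass $p$ at $(1,\dots,1)$. Keeping the other variables independent of these, we obtain $\X(n)$ with exact moments.

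Restrict to the atom, and tilt the other variables by $s$. Chebyshev's inequality and \eqref{var} give
\[
\Phi_Q(\X,V)\geq\tfrac12\,p\exp\big(K^\flat(s)-s\mu-s^{6/7}\big).
\]
On the other hand,
\[
\Phi_Q(\Y,V)\leq e^{K(s)-sV}=\exp\big(K^\flat(s)-s\mu+s^{6/7}-(sh_*-K_*(s))\big).
\]
Now $sh_*-K_*(s)\geq sh_*\omega(s)\gg s\log\log s/\log^2s$, while $\log(1/p)$ and $s^{6/7}$ are of smaller order. The logarithm of the ratio is therefore $\gg e^WW^{-2}\log W$. \qed

\end{document}
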